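\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ka}{\varkappa}

\begin{document}

\title{On the Determination of the Periodic Multidimensional Schr\"odinger Operator by the Band Functions and the Berry Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the band functions and the Berry curvature of the first band determine a smooth real periodic potential up to translation. In particular, the band functions alone determine an even potential among even potentials. For almost every lattice, in every dimension $d\geq2$, the only exceptions are the potentials of one variable. No genericity, smallness or analyticity of the potential is assumed.
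\end{abstract}

\section{Introduction}

Consider the operator
\[
L(q)=-\Delta+q(x),\qquad x\in\R^d,\quad d\geq2,
\]
where $q$ is real, infinitely differentiable and periodic with respect to a lattice $\Omega$. Let $\Gamma$ be the dual lattice, so that $q=\sum_{\eta\in\Gamma}q_\eta e^{i(\eta,x)}$, where $(\cdot,\cdot)$ is the bilinear scalar product. The mean value is a spectral invariant, and we take $q_0=0$. Put $D=-i\nabla$. The band functions $\Lambda_1(k)\leq\Lambda_2(k)\leq\dots$, $k\in\R^d$, are the eigenvalues of
\[
H(k)=(D+k)^2+q
\]
on the torus $\R^d/\Omega$. Near $k=0$ the eigenvalue $\Lambda_1(k)$ is simple. If $P(k)$ is its projector, then
\[
\mathcal F=i\tr(P\,dP\wedge dP)
\]
is the \emph{Berry curvature} of the first band. A band function and its Berry curvature are the basic coefficients in the semiclassical equations of motion of an electron in a crystal \cite{XCN}.

A nonzero $\delta\in\Gamma$ is called maximal if $\Gamma\cap\R\delta=\Z\delta$. It defines the directional potential $q^\delta=\sum_nq_{n\delta}e^{in(\delta,x)}$, which is the potential of a Hill operator on the line $\R\delta$. If $q^\delta\neq0$, we call this line a \emph{direction} of $q$. Connect two directions if they are not orthogonal. The connected classes span mutually orthogonal subspaces $V$, which we call the \emph{components} of $q$. Then $q=\sum_Vq_V$, where $q_V$ is the sum of the directional potentials with directions in $V$.

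The inverse problem for $L(q)$ was first studied by Eskin, Ralston and Trubowitz \cite{ERT}. They proved that the band functions determine the spectra of all these Hill operators. They also proved that, if
\begin{equation}\label{len}
\omega,\omega'\in\Omega,\quad|\omega|=|\omega'|\quad\Longrightarrow\quad\omega'=\pm\omega,
\end{equation}
then two real analytic potentials with the same spectrum of $H(0)$ have the same band functions. For such lattices in the plane they found a dense set of potentials that are determined up to translation and inversion. Waters \cite{Wa} enlarged their class of rigid potentials, and Gordon and Kappeler \cite{GK} treated rectangular lattices. Eskin \cite{Es} proved rigidity of deformations in a class of generic even analytic potentials, with a magnetic field. Veliev \cite{V1} constructed a family of spectral invariants from the band functions in every dimension. In \cite{V2} he used them to recover almost all members of a class of trigonometric polynomials in $\R^3$. A generic uniqueness theorem for the discrete operator is in \cite{GKT}, and \cite{Ku} is a survey.

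These uniqueness theorems concern special or generic potentials. Here we prove one for arbitrary potentials. A component of dimension one cannot be recovered: by separation of variables, replacing it with an isospectral Hill potential changes neither the band functions nor $\mathcal F$. We also have to leave aside one narrow class. Denote by $s_\theta$ the reflection in the hyperplane orthogonal to $\theta$. A component $V$ with $\dim V\geq2$ is called \emph{exceptional} if all of the following hold:

(i) it has finitely many directions, and $q_V$ is not a trigonometric polynomial;

(ii) the Hill operator of at least one of its directions has infinitely many open gaps;

(iii) for every such direction $\R\delta$, the reflection $s_\delta$ permutes the directions of $V$, and the Hill operators of corresponding directions have the same spectrum.

\begin{theorem}\label{main}
Let $q$ and $\tilde q$ be smooth real $\Omega$-periodic potentials with the same band functions, and suppose that $\mathcal F=\tilde{\mathcal F}$ near $k=0$. Then $q$ and $\tilde q$ have the same components. For every nonexceptional component $V$ with $\dim V\geq2$ there is $a\in V$ such that $\tilde q_V(x)=q_V(x+a)$.
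\end{theorem}

\begin{corollary}\label{cor}
Suppose that $q$ has a single component, and that it is nonexceptional and of dimension at least two. If $\Gamma$ contains no two nonzero orthogonal vectors, this is true of every $q$ that is not a function of one variable $(\delta,x)$. Then:

(a) The band functions and $\mathcal F$ determine $q$ up to translation.

(b) If $q$ and $\tilde q$ are even and have the same band functions, then $\tilde q(x)=q(x+a)$, where $2a$ is a period of $q$.

(c) $\mathcal F$ vanishes near $k=0$ if and only if $q$ has a center of symmetry.

(d) If (\ref{len}) holds and $q,\tilde q$ are even and real analytic, then the conclusion of (b) follows from the equality of the spectra of $H(0)$ and $\tilde H(0)$ alone.
\end{corollary}

Almost every lattice has no nonzero orthogonal vectors in $\Gamma$, and for $d=2$ this condition is equivalent to (\ref{len}). On an arbitrary lattice, Theorem \ref{main} covers all trigonometric polynomials and all components with infinitely many directions. Part (b) has no analogue for $d=1$, where $n$ open gaps give $2^n$ isospectral even potentials.

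Two questions are not settled here. We do not treat exceptional components. Nor do we prove that the band functions alone determine an arbitrary potential up to translation and inversion. For the potentials of Corollary \ref{cor}, that problem is now equivalent to showing that the band functions determine $\mathcal F$ up to sign.

The plan of the proof is as follows. The position of $\tilde q^\delta$ relative to $q^\delta$ in their common isospectral set is recorded by holonomies along paths on the complex Hill curve. We must show that these holonomies, for all $\delta$ together, come from one translation. Near the diffraction plane of a large vector $\gamma\in\Gamma$, two complex eigenvalues are either joined by a thin neck or cross without interacting. We move such a neck through the resonance zones of the directional potentials. On passing a gap $\sigma$, the vector $\gamma$ changes by $\sigma$. A closed tour of the neck then gives a relation between the holonomies. Only the fact that the neck is open is used, and this fact is preserved by analytic continuation. Hence we need no lower bounds for the Fourier coefficients.

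The description of the Bloch variety by sheets joined with handles, and the appearance of Hill curves at infinity, are taken from \cite{KT,FKT}. The use of large imaginary quasimomenta goes back to \cite{Th}. Continuation of eigenvalues combined with lattice shifts is used in \cite{Li} to prove irreducibility of the Bloch variety, a result we do not need. The reduction to Hill operators near diffraction planes is as in \cite{V1}.

Section 2 derives the main results from six lemmas. Four of them are proved in Section 3 and two in the appendices.

\section{The Proofs of the Main Results}

Let $q$ and $\tilde q$ satisfy the hypotheses of Theorem \ref{main}. A tilde marks objects that belong to $\tilde q$. We call the elements of $\Gamma$ \emph{sites} and identify $L_2(\R^d/\Omega)$ with $\ell^2(\Gamma)$. For $k\in\C^d$ put
\[
M(k)=H(k)-(k,k)=Y+Q,\qquad Y=\operatorname{diag}(y_\eta),\quad y_\eta=|\eta|^2+2(k,\eta),
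\]
where $Q=(q_{\eta-\eta'})$. The determinants $\det(1-\zeta e^{-tH(k)})$, $t>0$, are entire in $k$. Hence $M(k)$ and $\tilde M(k)$ have the same eigenvalues, with the same algebraic multiplicities, for all complex $k$. Below, simple means algebraically simple.

Along a path of simple eigenvalues with Riesz projector $P$, transport an eigenvector by the equation $\dot u=\dot Pu$. Do the same for $\tilde q$. For sites $\eta_0,\eta_1$ attached to the two ends of the path, put
\[
J=\frac{\tilde u_{\eta_1}(1)/u_{\eta_1}(1)}{\tilde u_{\eta_0}(0)/u_{\eta_0}(0)}.
\]
We always use the sites at which the eigenvectors are concentrated. The number $J$ is multiplicative under composition of paths. For a closed path it is the ratio of the two holonomies, and no site is needed. The curvature of the transport is the holomorphic form $\tr(P\,dP\wedge dP)$, up to sign. Where the two curvatures coincide, $J$ is invariant under homotopy.

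We need some facts on Hill operators \cite{MW,MO}. For a maximal $\delta$ put $\hat\delta=\delta/|\delta|$ and let
\[
T_\delta(\ka)=(D+\ka\hat\delta)^2+q^\delta\quad\text{in }\ell^2(\Z\delta),\qquad\ka\in\C.
\]
By \cite{ERT} (or \cite[Theorem 5]{V1}), $T_\delta(\ka)$ and $\tilde T_\delta(\ka)$ have the same eigenvalues. To each $\sigma=n\delta\neq0$ there corresponds a height $h_\sigma=h_{-\sigma}\geq0$, which is positive exactly when the $|n|$-th gap is open. The heights and the spectrum determine each other, and all heights vanish only if $q^\delta=0$. In particular $q$ and $\tilde q$ have the same directions and components.

Slit the upper half-plane along the segments from $n|\delta|/2$ to $n|\delta|/2+ih_{n\delta}$. In the slit domain $T_\delta(\ka)$ has a simple holomorphic eigenvalue
\[
\mu(\ka)=\ka^2+O(1/\im\ka).
\]
It continues as a simple eigenvalue across either side of a slit, except at the tip. Continuation once around the $n$-th tip turns it into $\mu(\ka-n|\delta|)$.

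Note that $h_\sigma\to0$ as $|\sigma|\to\infty$ in $\Gamma$. Indeed, if $\ka=|\sigma|/2+it$ with $t\geq\varepsilon$, then all diagonal entries of $T_\delta(\ka)-\ka^2$ but one have modulus at least $c\varepsilon|\sigma|$. For large $|\sigma|$ there is therefore no branch point on this ray.

A \emph{$\delta$-path} $\beta$ is a path of simple eigenvalues of $T_\delta$ from $(i\rho,\mu(i\rho))$ to $(i\rho-n|\delta|,\mu(i\rho))$, where $\rho$ is large. The eigenvectors at its ends are concentrated at $0$ and at $n\delta$. We call $n\delta$ the \emph{displacement} of $\beta$. Prolong both ends vertically and let $\chi(\beta)$ be the limit of $J$. By Lemma \ref{Ltr} below, the limit exists and $J=\chi(\beta)(1+O(1/\rho))$.

From now on fix a component $V$ with $\dim V\geq2$, and put
\[
S=\{\sigma\in\Gamma\cap V:\ \sigma\ne0,\ h_\sigma>0\}.
\]

A \emph{neck} is a quadruple $(k,e,r,E)$, with $k,e\in\C^d$, $r>0$ and $E\in\C$, having two properties. First, for $|w|\leq r$ the operator $M(k+we)$ has exactly two eigenvalues $E_0,E_1$, counted with multiplicity, in the disc of radius $2r$ about $E$, and none on its boundary. Second,
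\[
|E_0-E|<r/4,\qquad|E_1-E-w|<r/4\qquad\text{for }|w|=r.
\]
Then $\mathcal D(w)=(E_0-E_1)^2$ has two zeros $w_\pm$ in $|w|<r$, and $(w_+-w_-)^2$ is locally holomorphic in $(k,e)$. The neck is \emph{open} if this function does not vanish identically near $(k,e)$. It is \emph{flat} if the curvatures for $q$ and $\tilde q$ coincide near the point $(k+re,E_0)$. By the identity theorem, both properties are preserved along continuous paths of necks.

A path of necks gives two paths of simple eigenvalues, $(k+re,E_0)$ and $(k+re,E_1)$. Let $J_0$ and $J_1$ be their numbers $J$. For a single neck, let $J_*$ be the number $J$ of the circle $(k+we,E_0)$, $|w|=r$.

A \emph{standard neck} of a vector $\gamma\in\Gamma$ is given by
\[
k=-\gamma/2+i\xi,\qquad e=\frac{\gamma}{2|\gamma|^2},\qquad r=1,\qquad E=0,
\]
where $\xi$ is real, $\xi\perp\gamma$, and $|(\xi,\eta)|>|\gamma|$ for all $\eta\in\Gamma\setminus\R\gamma$ with $|\eta|\leq2|\gamma|$. At $k+we$ we then have $y_0=0$ and $y_\gamma=w$.

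\begin{lemma}\label{Lst}
The following hold for all sufficiently large $\gamma\in\Gamma$, with $o(1)$ uniform as $|\gamma|\to\infty$.

(a) The standard necks are necks, and $J_*=1+o(1)$. Any two standard necks of $\gamma$ are connected by a path of necks with $J_0=1+o(1)$ and $J_1=1+o(1)$.

(b) They are flat.

(c) If $h_\gamma>0$, they are open.
\end{lemma}

We call a large vector $\gamma$ \emph{open} if its standard necks are open. Two large vectors are \emph{joined} if their standard necks are connected by a path of necks. A vector joined to an open vector is open.

\begin{lemma}\label{Ltop}
Along a path of flat necks $J_*$ is constant. For a closed path of open flat necks, $J_1=J_0J_*^m$ with some $m\in\Z$.
\end{lemma}

\begin{lemma}\label{Lcr}
Let $\sigma\in S$ and $\gamma_j\in\Gamma\cap V$, with $|\gamma_j|\to\infty$ and $\gamma_j/|\gamma_j|\to\theta$, where $\theta$ is neither parallel nor orthogonal to $\sigma$. Suppose that $\gamma_j$ is not joined to $\gamma_j-\sigma$ for any $j$. Then there is $\sigma'\in S$, parallel to $s_\theta\sigma$, such that $h_{\sigma'}=h_\sigma$ and, along a subsequence,
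\[
\dist\left(\gamma_j-\tfrac12(\sigma-\sigma'),\ \R\theta\right)\to0.
\]
\end{lemma}

\begin{lemma}\label{Llift}
Let $\delta\in V$, and let $\beta$ be a $\delta$-path with displacement $\sigma$. Almost every $\theta\in V$ has the following property. If $\gamma_j\in\Gamma\cap V$ and $\gamma_j=t_j\theta+O(1)$ with $t_j\to\infty$, then for large $j$ the standard necks of $\gamma_j$ and $\gamma_j+\sigma$ are connected by paths of necks with $J_0\to1$ and $J_1\to\chi(\beta)$.
\end{lemma}

\begin{lemma}\label{Lfin}
Suppose that $V$ has finitely many directions. If $q_V$ is a trigonometric polynomial, or if all Hill operators of $V$ have finitely many open gaps, then $V$ contains infinitely many pairwise nonparallel open vectors.
\end{lemma}

\begin{lemma}\label{Lone}
If $\chi(\beta)=1$ for all $\delta$-paths $\beta$, then $\tilde q^\delta=q^\delta$.
\end{lemma}

We first show that open vectors are plentiful.

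\begin{theorem}\label{Tcone}
Let $V$ be nonexceptional. There are an open cone $\mathcal C\subset V$ and a coset $\Gamma_*\subset\Gamma\cap V$ of a lattice of full rank in $V$ such that all sufficiently large vectors of $\Gamma_*\cap\mathcal C$ are open and joined to each other.
\end{theorem}

\begin{proof}
\emph{Step 1: $V$ contains a sequence of pairwise nonparallel open vectors $\gamma_j$.} If $V$ has infinitely many directions, take one element of $S$ on each and use Lemma \ref{Lst}(c). Apart from the cases of Lemma \ref{Lfin}, there remains the case in which (iii) fails for some direction $\R\delta$ with infinitely many open gaps. Then there is $\sigma\in S$ such that $s_\delta\sigma\notin S$ or $h_{s_\delta\sigma}\neq h_\sigma$. This $\sigma$ is neither parallel nor orthogonal to $\delta$.

The large vectors $n\delta\in S$, $n>0$, are open. Suppose that infinitely many of them were not joined to $n\delta-\sigma$. Lemma \ref{Lcr} would give $\sigma'\in S$, parallel to $s_\delta\sigma$, with $\sigma-\sigma'\in\R\delta$ and $h_{\sigma'}=h_\sigma$. This forces $\sigma'=s_\delta\sigma$, a contradiction. So the vectors $n\delta-\sigma$ form the required sequence.

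\emph{Step 2: leaving the limit direction.} Call $\theta\in V$ \emph{free} for $\sigma\in S$ if it is neither parallel nor orthogonal to $\sigma$, and $s_\theta\sigma$ is not parallel to any $\sigma'\in S$ with $h_{\sigma'}=h_\sigma$. There are finitely many such $\sigma'$. So the vectors that are not free fill the hyperplane $\sigma^\perp$ and finitely many lines. By Lemma \ref{Lcr}, a vector free for $\sigma$ has a conical neighborhood in which every large $\gamma\in\Gamma\cap V$ is joined to $\gamma\pm\sigma$.

We may assume that $\gamma_j/|\gamma_j|\to\theta$. Since the directions of $V$ are connected and $\dim V\geq2$, one of them, $\R\delta$, is neither parallel nor orthogonal to $\theta$. Let $\nu$ be a unit normal to $\theta$ in the plane of $\theta$ and $\delta$. After changing the sign of $\nu$ and passing to a subsequence, $(\gamma_j,\nu)\geq0$.

Among the elements of $S$ parallel to $\delta$ or to $s_\theta\delta$, consider those of greatest height. Let $\sigma$ be one of them with the smallest $(\sigma,\nu)$. Then $(\sigma,\nu)<0$. Choose $t_0>0$ so that $\theta-t\sigma$ is free for $\sigma$ when $0<t\leq t_0$. We claim that, for large $j$, the vector $\gamma_j-N\sigma$ is joined to $\gamma_j-(N+1)\sigma$ whenever $0\leq N\leq t_0|\gamma_j|$.

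If not, apply Lemma \ref{Lcr} to a sequence $\gamma_j-N_j\sigma$ for which this fails. Its limit direction cannot be free, so it is $\theta$. We obtain
\[
(\gamma_j,\nu)+N_j|(\sigma,\nu)|\to\tfrac12(\sigma-\sigma',\nu),
\]
and the right side is $\leq0$ by the choice of $\sigma$. Hence $N_j=0$ for large $j$, and $\sigma'=s_\theta\sigma$. Thus $\R\theta$ contains the nonzero lattice vector $\sigma-\sigma'$, and $\dist(\gamma_j,\R\theta)\to0$. It follows that $\gamma_j\in\R\theta$ for large $j$, contrary to Step 1. The claim is proved.

\emph{Step 3.} Call a nonzero vector \emph{attained} if its direction is a limit of directions of open vectors of $V$ that tend to infinity. By Step 2, $\theta-t\sigma$ is attained for $0<t\leq t_0$. Moreover, if $\theta'$ is attained and free for $\sigma''$, then $\theta'-t\sigma''$ is attained for small $t$.

By connectedness, $V$ has a basis $\sigma_1=\sigma,\sigma_2,\dots,\sigma_m$ in $S$ in which each vector after the first is nonorthogonal to some earlier one. Put $\theta_0=\theta$ and $\theta_i=\theta_{i-1}-t_i\sigma_i$, with small $t_i>0$ chosen successively. Avoiding finitely many values of $t_i$, we make $\theta_i$ free for every $\sigma_l$ that is nonorthogonal to at least one of $\sigma_1,\dots,\sigma_i$. This includes $\sigma_{i+1}$, so all $\theta_i$ are attained, and $\theta_m$ is free for the whole basis.

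In a cone about $\theta_m$, every large $\gamma$ is therefore joined to all $\gamma\pm\sigma_i$. Let $\mathcal C$ be a smaller convex cone, let $\gamma_*\in\mathcal C$ be large and open, and put $\Gamma_*=\gamma_*+\sum\Z\sigma_i$. The segment between two large points of $\Gamma_*\cap\mathcal C$ can be followed, within a bounded distance, by steps $\pm\sigma_i$. This proves the theorem.
\end{proof}

\begin{theorem}\label{Trel}
Let $V$ be nonexceptional, and let $\beta_i$ be $\delta_i$-paths with $\delta_i\in V$, $i=1,\dots,n$. If the sum of their displacements is zero, then $\prod_i\chi(\beta_i)=1$.
\end{theorem}

\begin{proof}
By Theorem \ref{Tcone} and Lemmas \ref{Lst} and \ref{Ltop}, the number $J_*$ is the same for all large $\gamma\in\Gamma_*\cap\mathcal C$. It also tends to $1$ as $|\gamma|\to\infty$. Hence $J_*=1$ exactly.

Choose $\theta\in\mathcal C$ for which Lemma \ref{Llift} applies to all $\beta_i$, and choose $\gamma_j\in\Gamma_*$ with $\gamma_j=j\theta+O(1)$. Start from a standard neck of $\gamma_j$ and apply Lemma \ref{Llift} to $\beta_1,\dots,\beta_n$ in turn. The last path ends at a standard neck of $\gamma_j$. By Lemma \ref{Lst}(a), the paths fit together into a closed path of open flat necks with
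\[
J_0\to1,\qquad J_1\to\prod_i\chi(\beta_i).
\]
Lemma \ref{Ltop} gives $J_1=J_0$ for every large $j$.
\end{proof}

\medskip
\begin{proof}[Proof of Theorem \ref{main}]
Reversing a $\delta$-path and shifting $\ka$ changes the sign of the displacement and inverts $\chi$. So by Theorem \ref{Trel}, $\chi(\beta)$ depends only on the displacement, and it extends to a homomorphism into $\C\setminus\{0\}$ of the subgroup of $\Gamma\cap V$ generated by the displacements.

Complex conjugation of functions takes $T_\delta(\ka)$ to $T_\delta(-\bar\ka)$. It changes the sign of the displacement and replaces $\chi$ by $\bar\chi$. Hence $|\chi|=1$, and there is $a\in V$ such that $\chi(\beta)=e^{i(a,\sigma)}$ for every path with displacement $\sigma$. Replacing $\tilde q(x)$ by $\tilde q(x-a)$ multiplies $\tilde u_\eta$ by $e^{-i(a,\eta)}$ and makes all $\chi(\beta)$ equal to $1$. Now Lemma \ref{Lone} gives $\tilde q^\delta(x-a)=q^\delta(x)$ for all $\delta\in V$.
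\end{proof}

\medskip
\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $\Gamma$ has no nonzero orthogonal vectors. Then $q$ has at most one component. If $\delta,\delta'\in\Gamma$ are nonparallel and $s_\delta\delta'$ is parallel to a lattice vector, then $t=(\delta,\delta')/|\delta|^2$ is rational. A multiple of $\delta'-t\delta$ is then a lattice vector orthogonal to $\delta$, which is impossible. So the component is not exceptional.

Part (a) is Theorem \ref{main}. For an even potential and real $k$, the matrices $H(k)$ and $P(k)$ are real and symmetric, so $\mathcal F=0$. This gives (b), and also the ``if'' part of (c), since translation does not change $\mathcal F$. The potential $q(-x)$ has the complex conjugate matrices, hence the same band functions and the curvature $-\mathcal F$. If $\mathcal F=0$, then (a) gives $q(-x)=q(x+a)$, so $a/2$ is a center of symmetry. Part (d) follows from (b) and the theorem of \cite{ERT} quoted after (\ref{len}).
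\end{proof}

\section{The proofs of the lemmas}

We begin with three estimates. The positive constants $c,C$ do not depend on $R=|\gamma|$. The first two estimates also apply to operators restricted to a lattice line or plane.

Divide $\Gamma$ into blocks. Let $Q^0$ consist of the entries of $Q$ inside the blocks, and call $M^0=Y+Q^0$ the \emph{model}. Sites not assigned to a block are taken as blocks by themselves. A site is \emph{low} if $|y_\eta|\leq K$. We say that $k$ is \emph{$K$-separated} if low sites of different blocks are more than $K$ apart. Put $G=(M-E)^{-1}$ and $G^0=(M^0-E)^{-1}$.

\begin{lemma}\label{Lres}
Let $k$ be $K$-separated, $r\leq1$, and $Kr^3$ sufficiently large. If $|E|\leq C$ and $\|G^0\|\leq C/r$, then $\|G-G^0\|=O(K^{-1}r^{-3})$. If these bounds on $E$ and $G^0$ hold on a circle of radius $O(r)$, then the circle encloses the same number of eigenvalues of $M$ and of $M^0$. Its Riesz projectors satisfy
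\[
\|P-P^0\|=O(K^{-1}r^{-2}),\qquad\|\dot P-\dot P^0\|=O(|\dot k|K^{-1}r^{-4}).
\]
\end{lemma}

\begin{proof}
Let $p$ be the projection onto the low sites, and $W=Q-Q^0$. From
\[
G^0(1-p)=(1-G^0Q^0)(Y-E)^{-1}(1-p)
\]
we get $\|G^0(1-p)\|=O(K^{-1}r^{-1})$, and likewise for $(1-p)G^0$. By separation, $\|pWp\|\leq\sum_{|\eta|>K}|q_\eta|=O(K^{-1})$. Hence $\|G^0WG^0\|=O(K^{-1}r^{-2})$. The formula
\[
G=\left(1-(G^0W)^2\right)^{-1}(G^0-G^0WG^0)
\]
gives the first assertion. It applies to all $M^0+tW$, $0\leq t\leq1$, which gives the number of eigenvalues. Since $\oint G^2dE=0$,
\[
\dot P=\frac1{2\pi i}\oint G\dot YG\,dE=-\frac1{2\pi i}\oint G^2[\dot Y,Q]G\,dE.
\]
The entries of $[\dot Y,Q]$ are $2(\dot k,\eta-\eta')q_{\eta-\eta'}$. So the above estimate for $W$ applies also to $[\dot Y,W]/|\dot k|$, and the last assertion follows.
\end{proof}

\begin{lemma}\label{Ltr}
Let all blocks be single sites. Suppose that along a path $k$ is $K$-separated, $Kr^3$ is large, and $|y_\eta|\geq r$ for $\eta\neq0$. Then for every $N>d$ the transported eigenvector of the eigenvalue $E_0$ near $0$ satisfies
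\begin{equation}\label{tr}
\left|\frac{\dot u_0}{u_0}\right|\leq C_Nr^{-2N-2}\sum_{\eta\neq0}|\eta|^{-2N}\frac{|\dot y_\eta|}{|y_\eta|^2}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{Lres}, $|E_0|<r/8$, $P_{00}$ is close to $1$, and $\|G\|\leq C/r$ on $|E|=r/4$. Iterating $[D_j,G]=-G[D_j,Q]G$, we get
\[
|G_{\eta\eta'}|\leq Cr^{-N-1}(1+|\eta-\eta'|)^{-N}.
\]
By contour integration the same bound holds for $P$ and for the reduced resolvent $G'=(M-E_0)^{-1}(1-P)$. The equations $(M-E_0)u=0$ and $G'(M-E_0)=1-P$ now give, for $\eta\neq0$,
\[
|u_\eta/u_0|+|G'_{0\eta}|\leq Cr^{-N-1}|\eta|^{-N}/|y_\eta|.
\]
It remains to note that $\dot u=-G'\dot Yu$ and $\dot y_0=0$.
\end{proof}

\medskip
For the eigenvalue concentrated at $\gamma$ we use (\ref{tr}) at the point $k+\gamma$. On a straight segment in $k$ we have $\int|\dot y_\eta|\,|y_\eta|^{-2}\leq C/\min|y_\eta|$.

Now let $\Pi$ be a plane spanned by $\gamma$ and another lattice vector, and let $\nu\in\Pi$ be a unit normal to $\gamma$. With $e=\gamma/(2R^2)$, consider the points
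\begin{equation}\label{pl}
k=-\gamma/2+z\nu+be+i\omega,\qquad|\re z|\leq CR,\quad|b|\leq C,
\end{equation}
where $\omega$ is real and orthogonal to $\Pi$. For a suitable $C_1$, the sites with $|\eta|>C_1R$ have $|y_\eta|\geq|\eta|^2/2$. We choose $\omega$ so that $|(\omega,\eta)|>2R$ for the other sites outside $\Pi$. (For $d=2$, $\omega=0$.) For $K=o(R)$, the low sites then lie in $\Pi$, where
\[
y_\eta=(\eta,\eta-\gamma)+2z(\eta,\nu)+b(\eta,\gamma)/R^2.
\]
Passing from $k$ to $k+we$, $|w|\leq r$, changes $y_\eta$ by $O(r)$ for $|\eta|\leq C_1R$. The margins in the estimates below absorb this change.

Put $m(\eta)=\min(|\eta|,|\eta-\gamma|)$. Suppose that $\eta\in\Pi\setminus\{0,\gamma\}$ and $|\re y_\eta|\leq3K$. If $s,t$ are the coordinates of $\eta$ along $\gamma$ and $\nu$, then $|s(s-R)|\leq CR|t|+CK$. Therefore, for large $R$,
\begin{equation}\label{geo}
|(\eta,\nu)|\geq c\,m(\eta),\qquad|\im y_\eta|\geq c|\im z|\,m(\eta)-C.
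\end{equation}
When $z$ has to cross the real axis, we use the parameters
\begin{equation}\label{par}
K=R^{1/(20d)},\qquad K_1=K^6,\qquad r=(\log R)^{-3}.
\end{equation}

\begin{lemma}\label{Lcount}
In (\ref{pl}), let $z(x)$ and $b(x)$ be real $C^1$ functions on an interval of fixed length, with $c\leq|z'|\leq C$ and $|b'|\leq C$. For large $R$ there is a point $x$ at which every site $\eta\in\Pi$ with $m(\eta)>K_1$ has these two properties: $|y_\eta|\geq(\log R)^{-2}$; and if $|y_\eta|\leq3K$, then $|y_{\eta'}|>3K$ for all other sites $\eta'\in\Pi$ with $|\eta'-\eta|\leq K$.
\end{lemma}

\begin{proof}
Only the sites with $|y_\eta|\leq3K$ somewhere on the interval matter. They lie within $O(1)$ of a fixed circle through $0$ and $\gamma$, whose radius is of order $R$. So $O(t)$ of them have $m(\eta)\leq t$. By (\ref{geo}), $|y_\eta'|\geq c\,m(\eta)$. The first property therefore fails on a set of measure at most $C(\log R)^{-2}\sum1/m(\eta)=O(1/\log R)$.

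Suppose the second fails for $\eta$ and $\eta'=\eta+\sigma$. Then $|(\eta+k,\sigma)|\leq CK^2$. So $\eta$ is within $O(K^2)$ of one of the two points where the circle is tangent to $\sigma$. There are $O(K^2)$ vectors $\sigma$ and $O(K^2)$ such sites for each of them. Each site excludes a set of measure $O(K/K_1)$. The total is $O(1/K)$.
\end{proof}

\bigskip
{\Large The proof of Lemma \ref{Lst}}

(a) At a standard neck, $|y_\eta|\geq cR$ for $\eta\neq0,\gamma$. Lemma \ref{Lres}, with single sites as blocks and $K=cR$, shows that it is a neck and that $J_*=1+o(1)$. By (\ref{tr}), we may perturb $\xi$ slightly, multiply it by a large number, and decrease $r$ to the value (\ref{par}), changing $J_0$ and $J_1$ only by factors $1+o(1)$.

Consider the finitely many planes $\Pi$ spanned by $\gamma$ and a site with $|\eta|\leq C_1R$. Each defines a wall $\{\xi\perp\Pi\}$ in $\gamma^\perp$. After a perturbation, the segment $\xi(s)$ between the two given vectors $\xi$ meets the walls one at a time, at interior points.

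For each $\Pi$ we choose a real value $z=x_\Pi\in[0,R]$ in (\ref{pl}), with $b=0$. By (\ref{geo}), a site of $\Pi$ with $0<m(\eta)\leq2K_1$ has $|y_\eta|\leq3K$ only on an interval of values $z$ of length $O(K)$. There are $O(K_1^2)$ such sites and $KK_1^2=o(R)$, so some unit interval avoids all these intervals. Take $x_\Pi$ in it by Lemma \ref{Lcount}.

Divide the segment $\xi(s)$ into pieces, each meeting one wall. On the piece belonging to $\Pi$ put
\[
k=-\gamma/2+x_\Pi\nu+i\lambda\xi(s).
\]
Between the pieces, and at the two ends, change $\re k$ linearly while $s$ is fixed. Let $\lambda$ be very large. Then low sites other than $0$ and $\gamma$ occur only on the pieces, and only in the corresponding plane $\Pi$. For the sites of $\Pi$, $\re y_\eta$ is the value of $y_\eta$ at $z=x_\Pi$. Thus $k$ is $K$-separated and $|y_\eta|\geq(\log R)^{-2}\gg r$ for $\eta\neq0,\gamma$. By Lemma \ref{Lres}, this is a path of necks.

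Integrate (\ref{tr}) along it, with $N$ large. The sites on $\R\gamma$ have constant $y_\eta$. The sites with $|\eta|>C_1R$ give a negligible sum, since there are $O(R^d)$ segments. For any other site, the contributions of all segments but one tend to zero as $\lambda\to\infty$. On the remaining segment, $|y_\eta|\geq K$ if $|\eta|\leq K$, and $|y_\eta|\geq r$ otherwise. So the integral is $O(r^{-2N-3}/K)=o(1)$. The same holds for $\tilde q$ and for the site $\gamma$. This proves (a).

(b) For real $\xi'$, the operator $M(i\xi')=-\Delta+2(\xi',\nabla)+q$ has a principal eigenvalue, with a positive eigenfunction. This eigenvalue is simple and continuous in $\xi'$, lies in $[\min q,\max q]$, and equals $\Lambda_1(0)$ at $\xi'=0$. By analytic continuation from $k=0$, the two curvatures coincide near every point of this branch.

Take $\xi$ very large and $\xi'=\xi+\gamma$. At $k=i\xi'$ we have $|y_\eta|\geq cR$ for all $\eta\neq0$. So the principal eigenvalue is the one that Lemma \ref{Lres} attaches to the site $0$. Move $\re k$ from $0$ to $-\gamma/2+e$, and then move $\im k$ from $\xi+\gamma$ to $\xi$. On the way $|y_\gamma|\geq1$, and $|y_\eta|\geq cR$ for $\eta\neq0,\gamma$. Hence the eigenvalue stays simple and arrives at the eigenvalue $E_0$ of a standard neck.

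(c) Let $\gamma=n\delta$ with $n>0$. Take $\Z\delta$ as a block, and let $\xi\to\infty$ along a ray that is not orthogonal to any site outside $\R\gamma$. By Lemma \ref{Lres}, $\mathcal D(w)$ tends to the corresponding function for $T_\delta(-R/2+w/(2R))$. That function is even in $w$, and its value at $0$ is the squared length of the $n$-th gap. If $h_\gamma>0$, its two zeros are distinct. By Hurwitz's theorem, so are those of $\mathcal D$.

\bigskip
{\Large The proof of Lemma \ref{Ltop}}

The first assertion is the homotopy invariance of $J$.

For the second, we first consider a simple zero $w_0$ of $\mathcal D$. The operator has a Jordan block there. With $t=\sqrt{w-w_0}$, there are nonzero right and left eigenvectors $u(t),v(t)$, holomorphic in $t$, and their bilinear pairing $\langle v(t),u(t)\rangle$ has a simple zero at $t=0$. Differentiating the identity $\langle v(-t),u(t)\rangle=0$ gives $\langle v',u\rangle=\langle v,u'\rangle$ at $t=0$. Hence the connection form
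\begin{equation}\label{res}
\langle v,du\rangle/\langle v,u\rangle
\end{equation}
has a simple pole with residue $1/2$. This holds for both potentials. So $J=1$ on a small circle about $t=0$.

Since the necks are open, a small perturbation of the closed path avoids the complex hypersurface $w_+=w_-$. For each neck of the path, the pairs $(w,E')$, where $|w|\leq r$ and $E'\in\{E_0,E_1\}$, then form a double cover of the disc branched at two points. This is an annulus. The annuli form a bundle $X$ over the circle.

The complement in $X$ of the curves of branch points is connected and consists of simple eigenvalues. So the two curvatures coincide on it, and $J$ is a character of its first homology group. This character is trivial on the meridians of the curves, and therefore descends to $H_1(X)$. The paths $(k+re,E_0)$ and $(k+re,E_1)$ are two sections of $X$. Their homology classes differ by a multiple of the generator of the first homology group of the fiber, on which $J=J_*$.

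\bigskip
{\Large The proofs of Lemmas \ref{Lcr} and \ref{Llift}}

Both proofs use the same construction. Let the angle $\phi$ between $\gamma$ and $\hat\delta$ stay away from $0$ and $\pi$. Let $\Pi$ be their plane, and choose $\nu$ with $(\nu,\hat\delta)=\sin\phi$. In (\ref{pl}) we use the coordinates
\[
\ka=(k+\gamma,\hat\delta),\qquad b=y_\gamma,
\]
which will stay bounded. The variable $z$ is a real affine function of them:
\[
z=\frac{\ka-\frac12R\cos\phi}{\sin\phi}+O(b/R).
\]
We take the line $\gamma+\Z\delta$ as a block. On it the model is $T_\delta(\ka)-\ka^2+b$. The projection of $k+\gamma$ to $\Pi$ has a component of order $R$ normal to $\delta$, so
\begin{equation}\label{near}
|y_{\gamma+\eta}|\geq cR-C|\eta|^2\qquad(\eta\in\Pi\setminus\R\delta).
\end{equation}
If $\gamma_\perp$ is the component of $\gamma$ orthogonal to $\delta$, then
\[
\re k=k_*(\gamma)+O(1),\qquad k_*(\gamma)=\frac{|\gamma|^2}{2|\gamma_\perp|^2}\gamma_\perp-\gamma,
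\]
and $k_*(\gamma)$ is orthogonal to $s_\gamma\delta$.

Let $(\ka(s),\mu(s))$ be a compact path of simple eigenvalues of $T_\delta$. Suppose that the model has a simple eigenvalue $E(s)$ on the block of the site $0$. We put
\begin{equation}\label{lift}
b(s)=E(s)+\ka(s)^2-\mu(s).
\end{equation}
Replacing $k$ by $k+we$ adds $w$ to $b$ and $O(w/R)$ to $\ka$. So for small $r$ and large $R$ these two blocks give a path of necks of the model. By Lemma \ref{Lres} it is a path of necks of $M$, provided that $k$ is $K$-separated, $Kr^3$ is large, and the sites outside the two blocks have $|y_\eta-E|\gg r$.

The ends of the path are treated as follows. Suppose that at an end $\im\ka=\rho$ is large, $E=O(1/\rho)$, and $\mu(s)=\mu(\ka+n|\delta|)$. For $\gamma'=\gamma+n\delta$ we then have $y_{\gamma'}=O(1/\rho)$. Increase $r$ to $1$. Move $y_{\gamma'}$ and $E$ to $0$, and $e$ to $\gamma'/(2|\gamma'|^2)$. Now $k$ has the form (\ref{pl}) for $\gamma'$, with $b=0$ and $\im z\geq c\rho$. Make $\im z$ very large, and then move $\re z$ to $0$. We arrive at a standard neck of $\gamma'$.

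By (\ref{geo}), $|y_\eta|\geq c\rho$ on the way for all $\eta\neq0,\gamma'$. So Lemmas \ref{Lres} and \ref{Ltr} show that this is a path of necks with $J_0,J_1=1+O(1/\rho)+o(1)$.

\medskip
\emph{Lemma \ref{Lcr}.} Take $\hat\delta=\sigma/|\sigma|$. Let $\ka$ descend from the height $\rho$ along a vertical line close to the slit at $|\sigma|/2$, go once around the tip on a small circle, and return along the same line. The eigenvalue $\mu(\ka)$ turns into $\mu(\ka-|\sigma|)$, so $\gamma'=\gamma-\sigma$. On this path $\im\ka\geq c$. By (\ref{geo}), for any fixed $K$ the low sites lie within a bounded distance of $0$ or $\gamma_j$. By (\ref{near}), those near $\gamma_j$ lie on $\gamma_j+\Z\delta$.

Pass to a subsequence such that, for each fixed $\eta$, $y_\eta$ either stays bounded or tends to infinity. The sites of the first kind are those that lie in $\Pi_j$ for large $j$ and have $(k_*(\gamma_j),\eta)$ bounded. They form a group, which is either $\{0\}$ or $\Z\delta'$, where $\delta'$ is maximal and $\hat\delta'=s_\theta\hat\delta$. In the first case take $E=0$ in (\ref{lift}), with $r$ small and $K$ large, both fixed. The construction then joins $\gamma_j$ to $\gamma_j-\sigma$ for large $j$, contrary to the hypothesis.

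In the second case $\Pi_j$ is the fixed plane of $\delta$ and $\delta'$. Now let $\phi$ and $\nu$ denote the limits of $\phi_j$ and $\nu_j$, and put $\tau_j=(\gamma_j,\nu)$. We have $\hat\delta-\hat\delta'=2\theta\cos\phi$, $(\nu_j,\theta)=-\tau_j/R$ and $z/R\to-\frac12\cot\phi$. Therefore
\[
\ka-(k,\hat\delta')=2(k+\gamma_j/2,\theta)\cos\phi+\tau_j\sin\phi=\tau_j\left(\frac1{\sin\phi}+o(1)\right)+o(1).
\]
The left side is bounded, so we may assume that $\tau_j\to\tau$. Put $\ka_0=\tau/\sin\phi$ and take $\Z\delta'$ as a second block. On it the model tends to $T_{\delta'}(\ka-\ka_0)-(\ka-\ka_0)^2$.

Let $\mu'$ be the branch $\mu$ for $T_{\delta'}$, and use $E=\mu'(\ka-\ka_0)-(\ka-\ka_0)^2$ in (\ref{lift}). Choose the vertical line off the slits of $\mu'(\ka-\ka_0)$. Unless $|\sigma|/2+ih_\sigma$ is the tip of one of these slits, the eigenvalue $E$ stays simple along the path and returns to its initial value. The construction would again join $\gamma_j$ to $\gamma_j-\sigma$. Hence there is $\sigma'\in S\cap\R\delta'$ with
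\[
h_{\sigma'}=h_\sigma,\qquad|\sigma|/2=\ka_0+(\sigma',\hat\delta')/2.
\]
Multiplying the second equality by $\sin\phi$, we get $\tau=\frac12(\sigma-\sigma',\nu)$. This is the assertion of the lemma.

\medskip
\emph{Lemma \ref{Llift}.} The map $k_*:V\to V$ is homogeneous of degree one. It is a local diffeomorphism wherever $\theta_\perp\neq0$ and $|\theta_\perp|\neq|(\theta,\hat\delta)|$. So for almost every $\theta\in V$ there is $c>0$ such that
\[
|(k_*(\theta),\eta)|\geq c|\eta|^{-d}\qquad(\eta\in\Gamma\cap V,\ \eta\neq0).
\]
Use the parameters (\ref{par}), and take $E=0$ in (\ref{lift}). For $0<|\eta|\leq2K_1$ we get $|y_\eta|\geq cRK_1^{-d}-CK_1^2>3K$. Together with (\ref{near}), this shows that every low site other than $0$ either lies on $\gamma+\Z\delta$ or has $m(\eta)>2K_1$. By (\ref{geo}), there are no low sites of the latter kind where $|\im\ka|\geq c$.

A homotopy does not change $\chi(\beta)$, since the curvature on a curve is zero. So we may assume that $\beta$ crosses the real axis only along finitely many short vertical segments, each of which may be shifted within a fixed interval. For real $\ka$, both $\mu$ and $b$ are real. We choose each crossing point $x$ by Lemma \ref{Lcount}.

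Let $\eta$ be a site with $m(\eta)>K_1$ that is low somewhere on such a segment. Then
\[
y_\eta(x+it)=y_\eta(x)+2it(\eta,\nu)/\sin\phi+O(t),
\]
where $y_\eta(x)$ is real and $|(\eta,\nu)|\geq cK_1$. Hence $|y_\eta(x+it)|\geq\frac12|y_\eta(x)|$. So $k$ is $K$-separated along the whole path, and the sites outside the two blocks have $|y_\eta|\gg r$. We obtain a path of necks.

On this path $\dot k$ is bounded. By Lemma \ref{Lres}, the two projectors and their derivatives differ by $o(1)$ from those of the model. These are the constant projector of the site $0$ and, up to $o(1)$, the projector of $T_\delta$ along $\beta$. After the two ends are added,
\[
J_0=1+O(1/\rho)+o(1),\qquad J_1=\chi(\beta)+O(1/\rho)+o(1).
\]
It remains to let $\rho$ tend to infinity slowly with $j$ and to use Lemma \ref{Lst}(a).

\section{APPENDICES}

{\large APPENDIX A. THE PROOF OF LEMMA \ref{Lfin}.}

Choose a plane $\Pi\subset V$ that contains two nonorthogonal directions of $q$. Every direction in $\Pi$ is then nonorthogonal to some other direction in $\Pi$. For $\gamma\in\Pi$, take standard necks with $\xi=\rho\nu+\omega$, where $\omega\perp\Pi$ tends to infinity along a generic ray. By Lemma \ref{Lres}, with $\Gamma\cap\Pi$ as a block, $\mathcal D(w)$ tends to the function $\mathcal D(w)$ of the operator restricted to $\Pi$. Distinct zeros of the limit give distinct zeros of $\mathcal D$. So we may assume that $d=2$.

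\medskip
\emph{A criterion.} Let $\R\gamma$ be a lattice line that is not a direction of $q$, and let $k=\ka\hat\gamma+i\rho\nu$, where $\hat\gamma=\gamma/|\gamma|$. We seek a formal solution of $M(k)e^\Phi=Ee^\Phi$, with $\Phi=\sum_{j\geq1}\rho^{-j}\Phi_j$ and $E=\sum_{j\geq1}\rho^{-j}E^{(j)}$. The $\Phi_j$ are to be smooth periodic functions of mean zero, polynomial in $\ka$. For the Fourier coefficients at $\zeta\neq0$ the equations are
\begin{equation}\label{ric}
2i(\nu,\zeta)\Phi_{j+1}(\zeta)+\left(|\zeta|^2+2\ka(\hat\gamma,\zeta)\right)\Phi_j(\zeta)+Z_j(\zeta)=0,\qquad j\geq0,
\end{equation}
where $\Phi_0=0$, $Z_0=q$, and $Z_j=\sum_{a+b=j}(D\Phi_a,D\Phi_b)$ for $j\geq1$. The coefficient at $\zeta=0$ defines $E^{(j)}$. Off the line $\R\gamma$, equation (\ref{ric}) defines $\Phi_{j+1}(\zeta)$. On the line it defines $\Phi_j(\zeta)$, provided that the polynomial $Z_j(\zeta)$ vanishes at $\ka=-(\hat\gamma,\zeta)/2$.

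\emph{Suppose that this condition first fails at the order $j$, at a large vector $\zeta$. Then $\zeta$ is open.} To prove this, we may take $\zeta=\gamma$. Let $t\neq0$ be the value of $Z_j(\gamma)$ at $\ka=-R/2$. Truncate $\Phi$, keeping only the coefficients of $\Phi_j$ and $\Phi_{j+1}$ that lie off the line, and truncate $E$ at the order $j$. Then $u=e^\Phi$ satisfies
\[
u=1+O(1/\rho),\qquad(M-E)u=\rho^{-j}(Z+O(1/\rho)),
\]
where $Z$ is the nonconstant part of $Z_j$ on the line. The same construction at $\ka+R$, multiplied by $e^{i(\gamma,x)}$, gives a second function $u'$. Complex conjugation replaces $\ka$ by $-\bar\ka$, so the value of $Z_j(-\gamma)$ at $\ka=R/2$ is $\bar t$.

Put $\ka=-R/2+w/(2R)$. By Lemma \ref{Lres}, with the line as a block, the Riesz projector of the pair $E_0,E_1$ tends to the projection onto the sites $0,\gamma$ as $\rho\to\infty$. Use the images of $u$ and $u'$ as a basis of its range. In this basis $M$ is a $2\times2$ matrix holomorphic in $w$. The difference of its diagonal entries is $W=w+o(1)$. For $w=o(1)$, the product of its other two entries is $\rho^{-2j}(|t|^2+o(1))$. So $\mathcal D=W^2+4\rho^{-2j}(|t|^2+o(1))$ has two distinct zeros, as asserted.

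\medskip
\emph{Trigonometric polynomials.} Let $v$ be a longest vector with $q_v\neq0$, and put $l(\zeta)=(\zeta,v)/|v|^2$. Among the frequencies of $q$ not parallel to $v$, let $\eta$ have the largest value $\alpha=l(\eta)$. Then $0<\alpha<1$. We show that (\ref{ric}) cannot be solved up to the order $2n$ on the line of $\gamma=nv+\eta$. For large $n$ these lines are not directions of $q$ and contain only large lattice vectors, so the lemma will follow.

Suppose that it can be solved. Let $\|\zeta\|$ be the least number of frequencies of $q$ with sum $\zeta$. Induction in (\ref{ric}) gives
\[
\deg_\ka\Phi_j(\zeta)\leq j+1-2\|\zeta\|,
\]
where a negative degree means that the coefficient vanishes. So the first coefficients $\varphi_\zeta=\Phi_{2\|\zeta\|-1}(\zeta)$ satisfy
\begin{equation}\label{tree}
2i(\nu,\zeta)\varphi_\zeta+\sum(\zeta_1,\zeta_2)\varphi_{\zeta_1}\varphi_{\zeta_2}+q_\zeta=0,
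\end{equation}
where the sum is over $\zeta_1+\zeta_2=\zeta$ with $\|\zeta_1\|+\|\zeta_2\|=\|\zeta\|$. This holds for all $\|\zeta\|\leq n+1$. For $\zeta=\gamma$ the first term is absent, and we put $\varphi_\gamma=0$.

Comparing the values of $l$, we see that the only shortest representation of $jv$ is by $j$ copies of $v$. Likewise, the only shortest representation of $jv+\eta$ is by $j$ copies of $v$ and one $\eta$. Put $B=-2i(\nu,v)$ and
\[
p=\frac{|v|^2}{B}\sum_{j=1}^{n+1}j\varphi_{jv}X^j,\qquad f=\sum_{j=0}^n\varphi_{jv+\eta}X^j.
\]
Since $(\nu,jv+\eta)=(j-n)(\nu,v)$, equation (\ref{tree}) says that
\begin{align*}
p(1-p)&=|v|^2q_vB^{-2}X+O(X^{n+2}),\\
(1-2p)X\frac{df}{dX}-(n+2\alpha p)f&=q_\eta/B+O(X^{n+1}).
\end{align*}
With $p$ as the variable, the second equation becomes
\[
\frac d{dp}\left(p^{-n}(1-p)^{n+2\alpha}f\right)=\frac{q_\eta}B\,p^{-n-1}(1-p)^{n+2\alpha-1}+O(1).
\]
The left side has no residue at $p=0$. The residue of the right side is
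\[
\pm\frac{q_\eta}{B}\,\frac{2\alpha(2\alpha+1)\cdots(2\alpha+n-1)}{n!}\neq0.
\]
This is a contradiction.

\medskip
\emph{Finitely many gaps.} Write $q=\sum_ju_j((\alpha_j,x))$, with nonparallel unit vectors $\alpha_j$ and nonzero $u_j$. Let $U_j$ be the periodic primitive of $u_j$ with mean zero. Put
\[
\mathcal Q=\sum_{i\neq j}\frac{(\alpha_i,\alpha_j)}{1-(\alpha_i,\alpha_j)^2}\,U_i((\alpha_i,x))\,U_j((\alpha_j,x)).
\]
If $\R\gamma$ is not a direction of $q$, then (\ref{ric}) gives
\[
Z_2(\gamma)=\frac14\sum_\eta\frac{(\eta,\gamma-\eta)}{(\nu,\eta)^2}\,q_\eta q_{\gamma-\eta}=-\frac{|\gamma|^2}4\,\mathcal Q_\gamma.
\]
This quadratic expression is the one that enters the invariants of \cite{ERT,V1}. By the criterion, it is enough to show that the frequencies of $\mathcal Q$ do not lie on finitely many lines. Suppose that they do. Then $\mathcal P\mathcal Q=0$, where $\mathcal P$ is a product of derivatives in pairwise nonparallel directions. We may assume that the normals to all $\alpha_j$ are among these directions.

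By the Its--Matveev formula \cite{IM}, $u_j=\mathrm{const}-2(\log\vartheta_j)''$, where $\vartheta_j$ is an entire function of order at most two without real zeros. It has zeros, since otherwise $u_j$ would be constant. So $U_j$ is meromorphic, with simple poles and negative residues. Being real and periodic, it is holomorphic in a strip $|\im s|<d_j$ and has poles on both boundary lines. The identity $\mathcal P\mathcal Q=0$ extends to $\C^2$.

Let $d_1$ be the smallest of the $d_j$. Choose coordinates and signs so that $\alpha_1=(1,0)$ and $\alpha_j=(\cos\phi_j,\sin\phi_j)$ with $\sin\phi_j>0$ for $j>1$. Let $z_0$ be a pole of $U_1$ with $\im z_0=d_1$. The leading polar coefficient of $\mathcal P\mathcal Q$ along $x_1=z_0$ is a nonzero multiple of $\Xi'(x_2)$, where
\[
\Xi(x_2)=\sum_{j>1}\frac{\cos\phi_j}{\sin^2\phi_j}\,U_j(z_0\cos\phi_j+x_2\sin\phi_j).
\]
Hence $\Xi$ is constant. (This is the first of the locus conditions of \cite{CFV}.)

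Keep only the indices with $\cos\phi_j\neq0$; there is at least one. Put $b_j=d_j/\sin\phi_j$ and $g_j=d_1\cot\phi_j$, so that $|g_j|<b_j$. The $j$-th term of $\Xi$ is holomorphic for
\[
-(b_j+g_j)<\im x_2<b_j-g_j
\]
and has poles on both boundary lines. Its residues have the sign of $-g_j$. Let $b_+=\min(b_j-g_j)$ and $b_-=\min(b_j+g_j)$. The poles on the lines $\im x_2=\pm b_\pm$ must cancel. So each minimum is attained both at an index with $g_j>0$ and at an index with $g_j<0$. If $b_+$ is attained at $j$ with $g_j<0$, then $b_+>b_j+g_j\geq b_-$. If $b_-$ is attained at $j$ with $g_j>0$, then $b_->b_j-g_j\geq b_+$. This contradiction proves the lemma.

\bigskip
{\large APPENDIX B. THE PROOF OF LEMMA \ref{Lone}.}

Let $s$ be the coordinate along $\hat\delta$. Transport the eigenvectors of $T_\delta$ and $\tilde T_\delta$ from $\ka=i\infty$, starting with $\tilde u_0=u_0$. This defines a map $u\mapsto\tilde u$ on the connected component of the set of simple eigenvalues that contains the branch $\mu(\ka)$. The hypothesis means that the induced map of Floquet solutions
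\[
\psi=e^{i\ka s}u\ \longmapsto\ \tilde\psi=e^{i\ka s}\tilde u
\]
does not depend on the path, but only on $\mu$ and the Floquet multiplier.

The Riemann surface of the multiplier is connected. So for $\mu$ outside a discrete set the map is defined on both Floquet solutions. It extends to a linear map $U(\mu)$, holomorphic in $\mu$, between the solution spaces of the two Hill equations. We show that $U$ is entire. The excluded points are of three kinds.

1. A critical point of the Hill discriminant in an open gap. Such a point is nondegenerate, so it is a simple branch point over $\ka$. The two Floquet solutions are holomorphic in $\mu$ and independent. The two forms (\ref{res}) have the same polar part, so the map extends holomorphically.

2. A closed gap. The operators are self-adjoint for real $\ka$, so the two branches that cross there have holomorphic projectors. On each branch $\mu$ is a local coordinate, and the two solutions remain independent. Again the map extends.

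3. An endpoint of the spectrum, at $\ka=\ka_*$. Here $t=\ka-\ka_*$ is a local coordinate on the Riemann surface, and $t^2$ is a local coordinate in the $\mu$-plane. The solutions $\psi(t)+\psi(-t)$ and $(\psi(t)-\psi(-t))/t$ are holomorphic in $\mu$. They are independent at $t=0$, because the second is unbounded in $s$ and the first is bounded and nonzero. The map $U$ takes them to the same combinations of $\tilde\psi(\pm t)$, so it is holomorphic.

Now fix $s$ and write $(U(\mu)\psi)(s)=A(\mu)\psi(s)+B(\mu)\psi'(s)$, where $A$ and $B$ are entire. On the circles $|\ka|=(2n+1)|\delta|/4$ we have $|y_\eta|\geq c|\ka|$ for $\eta\neq0$. Apply (\ref{tr}) along these circles and along the imaginary axis. It gives $\tilde u_0/u_0\to1$ uniformly as $n\to\infty$. With the normalization $u_0=1$, the usual asymptotics of Floquet solutions show that both $\psi$ and $\tilde\psi$ are $e^{i\ka s}(1+o(1))$, and that $\psi'=i\ka e^{i\ka s}(1+o(1))$. The same holds at $-\ka$, which has the same $\mu$.

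Therefore $A\to1$ and $B\to0$ on a sequence of closed curves expanding to infinity in the $\mu$-plane. By the maximum principle, $A=1$ and $B=0$. So $U(\mu)\psi=\psi$. The two Hill equations have the same solutions, and $\tilde q^\delta=q^\delta$.

\end{document}
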